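\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmb}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corr}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\III}{\mathscr{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NE}{\overline{\mathrm{NE}}}

\begin{document}
\title{On the maximal semistable degeneration of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Loginov's theorem on semistable families of
$n$-dimensional Fano varieties. The dual complex of the special fiber is a
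simplex of dimension at most $n$. If its dimension is $n$, the family is the
blow-up of a flag of linear subspaces in one fiber of the trivial family of
projective spaces. The proof works for all $n$ at once and uses no
classification or structure theory of log Fano varieties.
\end{abstract}

\maketitle

\section*{Introduction}

A projective family $\pi\colon X\to B\ni o$ over a curve germ is
\emph{semistable} if $X$ is smooth and $F=\pi^{-1}(o)$ is a reduced divisor
with simple normal crossings (snc). The way in which the components of $F$
meet is recorded by its dual complex. De Fernex, Koll\'ar and Xu \cite{dFKX17}
proved that this complex is contractible when the general fiber is rationally
connected. If $-K_X$ is $\pi$-ample, one speaks of a \emph{semistable family
of Fano varieties}, and much more is true.

\begin{thmb}\label{main}
Let $\pi\colon X\to B\ni o$ be a semistable family of Fano varieties of
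dimension $n\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The dual complex of $F$ is a simplex $\Delta^k$ with $k\leq n$.
\item Up to isomorphism over the germ $B$, there is exactly one family with
$k=n$. It is obtained from $\PP^n\times B$ by successively blowing up a flag
\[
\PP^0\subset\PP^1\subset\dots\subset\PP^{n-1}
\]
of linear subspaces of $\PP^n\times\{o\}$. Its monodromy is trivial, and every
component of its special fiber is isomorphic to the successive blow-up of
$\PP^n$ in a flag $\PP^0\subset\dots\subset\PP^{n-2}$.
\end{enumerate}
\end{thmb}

Part (i), together with part (ii) for $n\leq3$, is the main theorem of Loginov
\cite{Lo19}. For $n=2$ he uses Mori's list of extremal contractions of
threefolds to recover a classification of T.~Fujita \cite{Fu90}. For $n=3$ he
goes through Maeda's list of log Fano threefolds \cite{Ma86}. Loginov and
Moraga \cite[Theorem 1.2]{LM20} later proved that the special fiber with $k=n$
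is unique for every $n$. They deduce this from a structure theorem of
independent interest: a log Fano manifold with the maximal number of boundary
components is a generalized Bott tower. Its proof involves adjunction theory,
characterizations of projective spaces and projective bundles, and the lifting
of toric complements.

The proof below needs none of these results. Its main tools are
Kawamata--Viehweg vanishing, the contraction theorem, and the
Ionescu--Wi\'sniewski inequality. Part (i) is read off from a Koszul complex.
For (ii), the negative intersection numbers between the components of $F$ and
its one-dimensional strata define an oriented graph. We look only at the
strata that belong to a \emph{shortest} cycle of this graph, and one induction,
without a division into cases, shows that the cycle passes through every
vertex. This gives enough numerical information to write down the morphism
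$X\to\PP^n\times B$ by monomials. Thus we identify the total space first, and
never have to classify the components or the ways of gluing them.

Several ideas come from earlier work. An extremal ray that is positive on the
boundary is the basic tool of K.~Fujita \cite{Fj14}. Loginov and Moraga combine
it with Wi\'sniewski's inequality, bound the Picard number by contracting a
free one-dimensional stratum, and prove that the one-dimensional strata
generate the Mori cone. We use the same ideas in Lemma \ref{ray} and
Proposition \ref{cone}, where we prove directly the special case that we need.
The connectedness statement behind (i) goes back to \cite[Lemma 2.4]{Ma86};
see also \cite[\S2]{Fj14}, which contains a gluing result for line bundles
close to the one used in Lemma \ref{bundle}. The family in (ii) appears in
\cite[Example 4.3]{Hu06}. It is also the model that Mustafin attaches to a
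chamber of the Bruhat--Tits building \cite{Mu78,CHSW11}, and this description
suggested the line bundles of Section \ref{section_maximal}.

Sections \ref{section_notation} and \ref{section_prelim} fix the notation and
state the general results that we use. Part (i) is proved in Section
\ref{section_dual}. In Section \ref{section_curves} we compute the
intersection numbers of the one-dimensional strata. Section
\ref{section_example} describes the blow-up of a flag, and Section
\ref{section_maximal} shows that it is the only family with $k=n$.

\section{Notation and conventions}\label{section_notation}

The ground field is $\mathbb{C}$. The base $B$ is a disc with coordinate $t$
centered at $o$, and we shrink it freely; for germs in the Zariski topology
see Remark \ref{zariski}. Accordingly, $H^q(X,-)$ means the stalk of
$R^q\pi_*(-)$ at $o$. The fibers of $\pi$ are connected, so
$H^0(X,\OOO_X)=\OOO_{B,o}$. Line bundles are written additively. We fix a
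semistable family of $n$-dimensional Fano varieties and write:
\begin{itemize}[leftmargin=*]
\item $A=-K_X$, a $\pi$-ample divisor;
\item $F_0,\dots,F_k$ for the components of $F$, and $N=\{0,\dots,k\}$;
\item $y_i$ for the canonical section of $\OOO_X(F_i)$;
\item $F_J=\sum_{j\in J}F_j$ for $J\subset N$;
\item $Z_J=\bigcap_{i\notin J}F_i$ and $D_J=F_J|_{Z_J}$ for $J\subsetneq N$.
\end{itemize}
The $Z_J$ are called \emph{strata}. They are smooth and projective. As
$F\sim0$, adjunction gives
\begin{equation}\label{adjunction}
-K_{Z_J}-D_J\sim A|_{Z_J}.
\end{equation}

\section{Preliminaries}\label{section_prelim}

\begin{thm}[{\cite[1-2-5]{KMM87}, \cite[\S3]{Na87}}]\label{KV}
Let $Z$ be a manifold, projective over a point or over $B$, and let $D$ be a
reduced snc divisor on $Z$, possibly zero. If $M$ is a line bundle and
$M-K_Z-D$ is (relatively) ample, then $H^q(Z,M)=0$ for $q>0$.
\end{thm}

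This is Kawamata--Viehweg vanishing for the pair $(Z,(1-\epsilon)D)$ with
$0<\epsilon\ll1$. Taking $Z=X$ and $D=F_{N\setminus I}$, we obtain for every
$I\subset N$ and every line bundle $M$ that is nef on $F$
\begin{equation}\label{vanishing}
H^q(X,M-F_I)=0,\qquad q>0.
\end{equation}

\begin{thm}[{\cite[3.7, 3.17]{KM98}, \cite[0.4]{Io86}, \cite[1.1]{Wi91}}]
\label{Mori}
Let $Z$ be a smooth projective variety and $R$ a $K_Z$-negative extremal ray
of $\NE(Z)$. Then $R$ is spanned by a rational curve. There is a surjective
morphism $f\colon Z\to Y$ to a projective variety that contracts exactly the
curves in $R$, and $\rho(Z)=\rho(Y)+1$. If $E$ is the union of the contracted
curves and $\ell$ is the least anticanonical degree of a rational curve in
$R$, then
\[
\dim E+\max_{y\in Y}\dim f^{-1}(y)\ \geq\ \dim Z+\ell-1.
\]
\end{thm}

\begin{lem}\label{ray}
Let $Z$ be a smooth projective variety and $D$ a reduced divisor with at least
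two components such that $-K_Z-D$ is ample. Then there is a $K_Z$-negative
extremal ray $R$ with $D\cdot R>0$ that is spanned by a curve contained in
$D$.
\end{lem}

\begin{proof}
The divisor $D$ is positive on some curve, hence on some extremal ray $R$ of
$\NE(Z)$. Since $-K_Z-D$ is ample, $R$ is $K_Z$-negative. In the notation of
Theorem \ref{Mori}, let $C$ be a rational curve in $R$ with $-K_Z\cdot C=\ell$.
Then $\ell\geq 1+D\cdot C\geq2$.

Suppose that $f$ contracts no curve in $D$. A fiber of dimension at least $2$
would meet $D$ in a set of positive dimension, because $D\cdot R>0$. So all
fibers have dimension at most $1$, and Theorem \ref{Mori} gives $E=Z$ and
$\ell=2$. Hence $D\cdot C=1$. On the other hand, since $E=Z$, each component
of $D$ meets a contracted curve. It does not contain that curve, so it is
positive on $R$. Hence $D\cdot C\geq2$, a contradiction.
\end{proof}

\section{The dual complex}\label{section_dual}

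The dual complex of $F$ has one cell of dimension $|I|-1$ for each irreducible
component of $\bigcap_{i\in I}F_i$, where $I$ runs over the non-empty subsets
of $N$.

\begin{thm}\label{simplex}
Every stratum $Z$ is non-empty and irreducible, and $H^q(Z,\OOO_Z)=0$ for
$q>0$. In particular, the dual complex of $F$ is the simplex $\Delta^k$, and
$k\leq n$.
\end{thm}

\begin{proof}
Write $Z=\bigcap_{i\in I}F_i$ with $I\neq\varnothing$. Since $F$ is snc, the
Koszul complex of the sections $y_i$, $i\in I$,
\[
0\to\OOO_X(-F_I)\to\dots\to\bigoplus_{i\in I}\OOO_X(-F_i)\to\OOO_X\to\OOO_Z\to0
\]
is exact, whether or not $Z$ is empty. By \eqref{vanishing}, the terms to the
left of $\OOO_Z$ have no higher cohomology. Therefore $\OOO_Z$ has none, and
the complex stays exact after taking $H^0$. A function on $B$ vanishes on
$F_i$ exactly when it vanishes at $o$. So
\[
H^0(Z,\OOO_Z)=\OOO_{B,o}/(t)=\mathbb{C}.
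\]
Thus $Z$ is non-empty and connected, and it is irreducible because it is
smooth. For $I=N$ we get $n-k=\dim Z\geq0$.
\end{proof}

\begin{corr}\label{trivial}
For every stratum $Z$ one has $H^1(Z,\ZZ)=0$, and every numerically trivial
line bundle $M$ on $Z$ is trivial.
\end{corr}

\begin{proof}
The group $H^1(Z,\ZZ)$ embeds in $H^1(Z,\OOO_Z)=0$. By \eqref{adjunction},
Theorem \ref{KV} and Riemann--Roch, $h^0(M)=\chi(M)=\chi(\OOO_Z)=1$. A
numerically trivial effective divisor is zero.
\end{proof}

\section{One-dimensional strata}\label{section_curves}

Assume in this section that $k=n$. Then $\dim Z_J=|J|$, and the components of
$D_J$ are the strata $Z_{J\setminus\{j\}}=F_j|_{Z_J}$ for $j\in J$. The
stratum $Z_\varnothing$ is a reduced point $p$. Put $C_i=Z_{\{i\}}$. This curve
lies in $Z_J$ exactly when $i\in J$, and $C_i\simeq\PP^1$ by Theorem
\ref{simplex}. From $F_i|_{C_i}=p$, formula \eqref{adjunction} and $F\sim0$ we
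get
\begin{equation}\label{degrees}
F_i\cdot C_i=1,\qquad A\cdot C_i=1,\qquad\sum_{j\neq i}F_j\cdot C_i=-1.
\end{equation}

\begin{lem}\label{surface}
If $i\neq j$ and $F_j\cdot C_i>0$, then $C_i$ and $C_j$ are numerically
equivalent.
\end{lem}

\begin{proof}
By \eqref{degrees} the hypothesis forces $n\geq2$. On the surface
$S=Z_{\{i,j\}}$ we have $C_i=F_j|_S$, so $C_i^2>0$ and $C_i\cdot C_j=1$. Since
$h^1(\OOO_S)=h^2(\OOO_S)=0$, Riemann--Roch gives
\[
h^0(S,\OOO_S(C_i))\geq C_i^2+2>2=h^0(C_j,\OOO_{C_j}(C_i)).
\]
So $C_i-C_j$ is linearly equivalent to an effective divisor. Its $A$-degree is
$0$, so this divisor is zero.
\end{proof}

Form an oriented graph on the set $N$ by drawing an arrow $i\to j$ whenever
$F_j\cdot C_i<0$. By \eqref{degrees} there are no loops and an arrow leaves
every vertex. Hence there is an oriented cycle. Choose a shortest one, and
renumber the components so that its vertex set is $V=\{0,\dots,r\}$, $r\geq1$,
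and its arrows are $i\to i-1$. Indices in $V$ are read modulo $r+1$.

\begin{lem}\label{chord}
If $i,j\in V$ and $j\notin\{i,i-1\}$, then $F_j\cdot C_i=0$.
\end{lem}

\begin{proof}
If $F_j\cdot C_i<0$, there is an arrow $i\to j$. If $F_j\cdot C_i>0$, then
$F_{i-1}\cdot C_j=F_{i-1}\cdot C_i<0$ by Lemma \ref{surface}, so there is an
arrow $j\to i-1$. Either arrow joins two vertices of the cycle without
belonging to it, and so produces a shorter cycle.
\end{proof}

\begin{proposition}\label{cone}
Let $J\subset V$ and $J\neq N$. Then $J\neq V$, and $\NE(Z_J)$ is generated by
the curves $C_i$, $i\in J$.
\end{proposition}

\begin{proof}
We argue by induction on $d=|J|$. For $d\leq1$ both claims are clear. Let
$d\geq2$, and put $Z=Z_J$ and $D=D_J$. By the induction hypothesis for the
components of $D$,
\begin{equation}\label{boundary}
\text{every curve in $D$ is numerically a non-negative combination of the
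$C_i$, $i\in J$.}
\end{equation}
Let $R$ be the ray given by Lemma \ref{ray}. Since $R$ is extremal,
\eqref{boundary} shows that it is spanned by $C_j$ for some $j\in J$. If $j-1$
belonged to $J$, Lemma \ref{chord} would give
$D\cdot C_j=1+F_{j-1}\cdot C_j\leq0$, whereas $D\cdot R>0$. Therefore
$j-1\notin J$. In particular $J\neq V$.

By Lemma \ref{chord} again, the normal bundle
$\bigoplus_{l\in J\setminus\{j\}}\OOO_{C_j}(F_l)$ of $C_j$ in $Z$ is trivial.
So the deformations of $C_j$ sweep out a dense subset of $Z$, and all fibers
of the contraction $f\colon Z\to Y$ of $R$ have positive dimension. The divisor
$F_j|_Z=Z_{J\setminus\{j\}}$ is positive on $R$, so it maps onto $Y$. Using
the induction hypothesis, we obtain
\[
\rho(Z)=\rho(Y)+1\leq\rho(Z_{J\setminus\{j\}})+1\leq d.
\]

Write the matrix $(F_l\cdot C_i)_{l,i\in J}$ as $1-P$. By Lemma \ref{chord},
the entries $P_{li}$ are non-negative and vanish unless $l=i-1$. As $J$ is a
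proper subset of the cycle, $P$ is nilpotent. So
$(1-P)^{-1}=1+P+P^2+\cdots$ has non-negative entries. In other words, there
are effective divisors $M_l$, $l\in J$, supported on $D$, with
$M_l\cdot C_i=\delta_{li}$. Since $\rho(Z)\leq d$, the $M_l$ and the $C_i$ are
dual bases, and every curve $\Gamma\subset Z$ satisfies
\[
\Gamma\equiv\sum_{l\in J}(M_l\cdot\Gamma)\,C_l.
\]
The coefficients are non-negative. This follows from \eqref{boundary} if
$\Gamma\subset D$, and from the effectivity of $M_l$ otherwise.
\end{proof}

\begin{corr}\label{matrix}
For every $J\subsetneq N$ the cone $\NE(Z_J)$ is generated by the curves
$C_i$, $i\in J$. With indices modulo $n+1$,
\begin{equation}\label{cyclic}
F_j\cdot C_i=\delta_{i,j}-\delta_{i,j+1}.
\end{equation}
\end{corr}

\begin{proof}
If $V\neq N$, Proposition \ref{cone} with $J=V$ gives a contradiction. So
$V=N$, and the proposition applies to all strata. Formula \eqref{cyclic}
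follows from Lemma \ref{chord} and \eqref{degrees}.
\end{proof}

\section{An example}\label{section_example}

\begin{exam}[{cf. \cite[Example 4.3]{Hu06}}]\label{model}
Let $z_0,\dots,z_n$ be coordinates on $\PP^n$. For $0\leq m\leq n$ let
$\Lambda_m\simeq\PP^m$ be the subvariety of $\PP^n\times B$ with ideal sheaf
\[
\III_m=(t,z_{m+1},\dots,z_n).
\]
Blow up $\Lambda_0$ and then, in turn, the strict transforms of
$\Lambda_1,\dots,\Lambda_{n-1}$. Call the result $T$. Let
$E_0,\dots,E_{n-1}\subset T$ be the exceptional divisors, $E_n$ the strict
transform of $\Lambda_n$, and $H$ the pull-back of $\OOO_{\PP^n}(1)$.

At each step, in the standard charts, the remaining $\Lambda_m$ are nested
coordinate subspaces (or empty), and the exceptional divisors are coordinate
hyperplanes transversal to them. When the smallest one is blown up, the ideal
of each of the others pulls back to the ideal of its strict transform times
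the ideal of the new exceptional divisor. Hence $T$ is smooth, $\sum E_m$ is
snc, and
\begin{equation}\label{idealsT}
\III_m\cdot\OOO_T=\OOO_T(-E_0-\dots-E_m),\qquad 0\leq m\leq n.
\end{equation}
Invertible factors do not change a blow-up, so $T$ is also the blow-up of the
ideal $\III=\III_0\cdots\III_{n-1}$. The case $m=n$ of \eqref{idealsT} says
that the special fiber of $T$ is $E_0+\dots+E_n$. Since $\Lambda_m$ has
codimension $n+1-m$,
\begin{equation}\label{canonical}
-K_T\sim(n+1)H-\sum_{m=0}^{n-1}(n-m)E_m=\sum_{j=0}^n(H-E_0-\dots-E_{j-1}).
\end{equation}
Thus $\OOO_T(-K_T)=\III\cdot\OOO_T((n+1)H)$. Each $\III_m(1)$ is globally
generated, hence so is $\III(n)$, and therefore $-K_T$ is ample over $B$. So
$T\to B$ is a semistable family of Fano varieties with $k=n$.

The last center is a divisor in the strict transform of $\Lambda_n$. So $E_n$
is the successive blow-up of $\PP^n$ in
$\Lambda_0\subset\dots\subset\Lambda_{n-2}$.
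\end{exam}

\section{Maximal degeneration}\label{section_maximal}

Let $k=n$, and number the components of $F$ in any way for which
\eqref{cyclic} holds. For $0\leq j\leq n$ put $G_j=F_0+\dots+F_{j-1}$, so that
$G_0=0$. Then
\begin{equation}\label{partial}
G_j\cdot C_i=\delta_{i0}-\delta_{ij}.
\end{equation}

\begin{lem}\label{bundle}
There is a line bundle $L$ on $X$ such that $L_j=L-G_j$ is trivial on $F_j$
for every $j$. Moreover, $L_j\cdot C_i=\delta_{ij}$.
\end{lem}

\begin{proof}
By \eqref{partial} and Corollary \ref{matrix}, the bundle $\OOO_X(G_j-G_l)$ is
numerically trivial on $F_j\cap F_l$. It is trivial there by Corollary
\ref{trivial}. So the classes $c_1(\OOO_{F_j}(G_j))\in H^2(F_j,\ZZ)$ agree on
the double intersections. Consider the Mayer--Vietoris spectral sequence
\[
E_1^{a,b}=\bigoplus_{j_0<\dots<j_a}H^b(F_{j_0}\cap\dots\cap F_{j_a},\ZZ)
\ \Longrightarrow\ H^{a+b}(F,\ZZ).
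\]
Our classes form an element of $E_2^{0,2}$. We have $E_2^{2,1}=0$ by Corollary
\ref{trivial}, and $E_2^{3,0}=0$ because the dual complex is a simplex. So
they are the restrictions of a single class in $H^2(F,\ZZ)=H^2(X,\ZZ)$. As
$H^2(X,\OOO_X)=0$ by \eqref{vanishing}, this class is $c_1(L)$ for a line
bundle $L$. Then $L_j|_{F_j}$ is trivial by Corollary \ref{trivial}.

Each $C_i$ lies in some $F_l$ with $l\neq i$, so
$L\cdot C_i=G_l\cdot C_i=\delta_{i0}$. The last claim now follows from
\eqref{partial}.
\end{proof}

\begin{proposition}\label{unique}
The family $X$ is isomorphic over $B$ to the family $T$ of Example
\ref{model}, by an isomorphism that takes $F_m$ to $E_m$ for every $m$.
\end{proposition}

\begin{proof}
By Lemma \ref{bundle} and Corollary \ref{matrix}, each $L_j$ is nef on $F$. So
$H^1(X,L_j-F_j)=0$ by \eqref{vanishing}, and a trivialization of $L_j|_{F_j}$
extends to a section $x_j\in H^0(X,L_j)$ with no zeros on $F_j$. Put
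\[
s_j=y_0\cdots y_{j-1}\,x_j\in H^0(X,L),\qquad0\leq j\leq n.
\]
We claim that there is an equality of ideal sheaves
\begin{equation}\label{idealsX}
(t,s_j,\dots,s_n)=\OOO_X(-G_j),\qquad0\leq j\leq n.
\end{equation}
Locally $t$ is a unit times $y_0\cdots y_n$. After division by
$y_0\cdots y_{j-1}$, the generators on the left become
\[
y_j\cdots y_n,\qquad x_j,\quad y_jx_{j+1},\quad\dots,\quad y_j\cdots y_{n-1}x_n.
\]
They have no common zero. Indeed, if the first one vanishes at a point $q$,
take the smallest $l\geq j$ with $q\in F_l$. Then $y_j\cdots y_{l-1}x_l$ does
not vanish at $q$. This proves \eqref{idealsX}.

The case $j=0$ says that $s_0,\dots,s_n$ have no common zero on $F$. After
shrinking $B$ they define a morphism $X\to\PP^n\times B$ over $B$. By
\eqref{idealsX} and $\III_n=(t)$,
\[
\III_m\cdot\OOO_X=\OOO_X(-F_0-\dots-F_m),\qquad0\leq m\leq n.
\]
These ideals are invertible, so the morphism lifts to $\varphi\colon X\to T$ by
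the universal property of the blow-up. Comparison with \eqref{idealsT} gives
$\varphi^*E_m=F_m$ for all $m$.

By \eqref{canonical}, the bundle $\varphi^*(-K_T)=\sum L_j$ has degree $1$ on
every $C_i$. By Corollary \ref{matrix} it is positive on every curve in $F$.
So $\varphi$ is finite after shrinking $B$. A finite morphism between
connected manifolds of the same dimension is flat and surjective, and its
degree is the length of any fiber. The scheme-theoretic fiber over
$\varphi(p)$ is contained in $\bigcap\varphi^*E_m=\bigcap F_m$, which is the
reduced point $p$. Thus $\varphi$ has degree $1$ and is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Theorem \ref{simplex}. In part (ii), existence is Example
\ref{model} and uniqueness is Proposition \ref{unique}. Over
$B\setminus\{o\}$ the family $T$ is a product, so its monodromy is trivial. The
component $F_n\simeq E_n$ has the stated form by Example \ref{model}. A cyclic
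shift of the numbering preserves \eqref{cyclic}, so any component of $F$ can
be taken as $F_n$.
\end{proof}

\begin{remark}\label{zariski}
If the family is algebraic, the isomorphism $X\simeq T$ exists over a Zariski
neighborhood of $o$. The analytic topology on $X$ was needed only in Lemma
\ref{bundle}, so it is enough to find an algebraic $L$. By Theorem \ref{main},
uncountably many closed fibers are isomorphic to $\PP^n$, and hence so is the
geometric generic fiber. By Tsen's theorem the generic fiber is
$\PP^n_{\mathbb{C}(B)}$. Let $L'$ be the closure of a hyperplane in it. Over a
Zariski neighborhood of $o$, the divisor $(n+1)L'-A$ is linearly equivalent to
a combination of the $F_j$. By \eqref{cyclic} it has degree $0$ on $\sum C_i$,
so $\sum_iL'\cdot C_i=1$. The vectors $(F_j\cdot C_i)_i$ generate the lattice
of integer vectors with sum zero. Adding a suitable integral combination of
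the $F_j$ to $L'$, we get $L$ with $L\cdot C_i=\delta_{i0}$. By
\eqref{partial} and Corollaries \ref{matrix} and \ref{trivial}, it has the
properties stated in Lemma \ref{bundle}.
\end{remark}

\end{document}
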